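# Irregular Sets, Lyapunov Regularity and Hausdorff Dimension on Non-conformal Repellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barreira and Schmeling proved that on a conformal repeller the points at which the ergodic theorems fail have full Hausdorff dimension. We show that without conformality this is false in every dimension $d\ge3$ and true in dimension two.

For $d\ge 3$, every finite $r$ and every $\varepsilon>0$, we construct a $C^r$ repeller in $\mathbb R^d$, conjugate to a full shift, of dimension greater than $d-2-\varepsilon$. Its Birkhoff irregular, Lyapunov irregular and recurrent points together have dimension less than $\varepsilon$.

On every $C^{1+\alpha}$ surface repeller, by contrast, the Lyapunov irregular set is empty or has full dimension. We also prove a conditional variational principle for the dimension of every joint level set of Lyapunov exponents and Birkhoff averages on such a repeller. No linearity, domination, irreducibility or genericity is assumed.

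## 1. Introduction

For systems with specification, Huang, Tian and Wang [HTW], building on [PS], showed that irregular sets and level sets keep all their entropy when intersected with the transitive points and with several recurrence classes. Their results cover Lyapunov exponents given by asymptotically additive sequences. The geometric counterpart of this theory is the theorem of Barreira and Schmeling [BS]: on a conformal $C^{1+\alpha}$ repeller, irregular points have full Hausdorff dimension. Without conformality, entropy does not determine dimension, and singular values need not be asymptotically additive. This paper treats that case.

By a *repeller* we mean a compact set $\Lambda$ with more than one point, together with a $C^1$ map $f$ defined on a neighbourhood $O$ of $\Lambda$ in a $d$-dimensional manifold. We require that $f(\Lambda)=\Lambda$, that $\Lambda$ is the set of points whose forward orbit stays in $O$, that $Df$ is expanding on $\Lambda$ for some Riemannian metric, and that $f|_\Lambda$ is topologically mixing. Let $M_{erg}$ be the set of ergodic measures on $\Lambda$, and put
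$$\dim_H\mu=\inf\{\dim_HZ:\mu(Z)=1\},\qquad \dim_D\Lambda=\sup_{\mu\in M_{erg}}\dim_H\mu .$$
We use the conventions $\dim_H\emptyset=\sup\emptyset=-\infty$.

### 1.1. Main Results

#### 1.1.1. Irregular sets of small dimension

Write $Rec=\{x:x\in\omega(x)\}$, $Tran=\{x:\omega(x)=\Lambda\}$ and $S_n\phi=\sum_{i<n}\phi\circ f^i$. For continuous $\phi:\Lambda\to\mathbb R$, let $I_\phi$ be the set where $\frac1nS_n\phi$ diverges. The *Birkhoff irregular set* is $I=\bigcup_\phi I_\phi$. Singular values are ordered as $\sigma_1\le\dots\le\sigma_d$.

**Definition 1.1.** A point $x\in\Lambda$ is *Lyapunov regular* if all the limits
$$\chi_j(x)=\lim_{n\to\infty}\tfrac1n\log\sigma_j(D_xf^n),\qquad 1\le j\le d,$$
exist. We write $\chi(x)$ for the vector of these limits, $LR$ for the set of such points, and $LI=\Lambda\setminus LR$.

Thus $I\cup LI$ is the exceptional set for the theorems of Birkhoff and Oseledets.

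**Theorem A.** *Let $d\ge3$ and $r\ge1$ be integers and let $\varepsilon>0$. There is a $C^r$ repeller $\Lambda\subset\mathbb R^d$, conjugate to a full shift, such that $I\cap LI\cap Tran$ has full topological entropy, while*
$$\dim_H\Lambda>d-2-\varepsilon,\qquad \dim_H(I\cup LI\cup Rec)<\varepsilon .$$
*More precisely, there is a Bernoulli measure $\mu_0$ such that, outside a set of dimension less than $\varepsilon$, every point of $\Lambda$ is generic for $\mu_0$, Lyapunov regular and non-recurrent.*

**Remark 1.2.** Theorem A shows that the theorem of [BS] does not extend to non-conformal repellers. It also shows that the full entropy results of [HTW] for transitive points have no general analogue for dimension.

By Poincaré recurrence, $\dim_D\Lambda<\varepsilon$ in these examples. The first repellers with $\dim_D\Lambda<\dim_H\Lambda$ are the sponges of Das and Simmons [DS]. There the excess dimension is carried by irregular points. Here it is carried only by regular ones.

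#### 1.1.2. Multifractal analysis on surfaces

Let $\Phi$ be a continuous map from $\Lambda$ to a Banach space. Using the maximum norm on $\mathbb R^d$, define
$$R(\chi,a)=\{x\in LR:\ \chi(x)=\chi,\ \tfrac1nS_n\Phi(x)\to a\},$$
$$R_\delta(\chi,a)=\bigcup\{R(\chi',a'):\ |\chi'-\chi|<\delta,\ \|a'-a\|<\delta\}.$$
For $\mu\in M_{erg}$, let $\chi(\mu)$ be the almost sure value of $\chi(x)$.

**Theorem B.** *Let $\Lambda$ be a $C^{1+\alpha}$ repeller on a surface. For every $\Phi$, $\chi$ and $a$,*
$$\begin{aligned}\dim_HR(\chi,a)&=\dim_H\big(R(\chi,a)\cap Tran\big)=\lim_{\delta\to0}\dim_HR_\delta(\chi,a)\\&=\lim_{\delta\to0}\sup\Big\{\dim_H\mu:\ \mu\in M_{erg},\ |\chi(\mu)-\chi|<\delta,\ \Big\|\int\Phi\,d\mu-a\Big\|<\delta\Big\}.\end{aligned}$$

**Remark 1.3.** Boundary points of the spectrum and equal exponents are included. Taking $\Phi=0$ gives the Lyapunov spectrum. By Theorem A, the statement fails for every $d\ge3$.

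Conditional variational principles for dimension are known for conformal repellers [BSa], for self-affine carpets [BM, Re1], for strongly irreducible planar self-affine sets [BJKR], and for classes of typical self-affine systems in higher dimension [BMo]. For nonlinear non-conformal repellers, [BG, FH] study the entropy of Lyapunov level sets, and [LPTX] computes the dimension of generic surface repellers.

#### 1.1.3. Irregular sets on surfaces

Let $CI$ be the intersection of all nonempty sets $I_\phi$, the *completely irregular set* of [Ti].

**Theorem C.** *Let $\Lambda$ be a $C^{1+\alpha}$ repeller on a surface. Then*
$$\dim_H(CI\cap Tran)\ \ge\ \dim_HLR=\dim_D\Lambda .$$
*If $LI\ne\emptyset$, the same inequality holds for $CI\cap Tran\cap LI$. Consequently:*

1. *either $LI=\emptyset$ or $\dim_HLI=\dim_H\Lambda$;*
2. *in all cases $\dim_H(I\cup LI)=\dim_H\Lambda$.*

**Remark 1.4.** The proofs of Theorems B and C use subsystems with an invariant cone, as in [Ka, MS, CPZ, BJKR]. Our subsystem has to be extracted from a Frostman measure, which is not invariant. Neither recurrence to a Pesin set nor irreducibility is available to close orbit segments, and Lemma 4.3 takes their place. The comparison of the times $n$ and $n\chi_1/\chi_2$ goes back to McMullen [Mc]. The final concatenations follow the scheme of [PS, HTW].

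### 1.2. Examples

**Corollary 1.** *Let $\Lambda$ be a $C^{1+\alpha}$ repeller on a surface.*

1. *If $Df$ preserves a continuous line field over $\Lambda$, then $\dim_HI=\dim_H\Lambda$.*
2. *If $\dim_D\Lambda=\dim_H\Lambda$, then every nonempty $I_\phi$ satisfies $\dim_H(I_\phi\cap Tran)=\dim_H\Lambda$.*

In case (1), Lemma 2.1 below gives $LI\subset I$. Both assertions therefore follow from Theorem C.

Item (1) covers all dominated and all triangular surface repellers. Item (2) covers strongly separated planar self-affine sets whose normalized linear parts generate a strongly irreducible group that is not relatively compact; the equality $\dim_D=\dim_H$ for these sets follows from [BHR, MS]. Under strong separation, this answers the question on divergence points in [BJKR, Section 2.3]. Earlier full dimension results concern Sierpiński sponges (see [Re2]) and systems approximated by horseshoes that are conformal in the unstable direction [BNRR].

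### 1.3. Organization of this paper

Section 2 collects standard facts. Section 3 contains the construction for Theorem A. Section 4 extracts horseshoes from sets of Lyapunov regular points, and Section 5 joins these horseshoes to prove Theorems B and C. Section 6 discusses what remains open.

## 2. Preliminaries

### 2.1. Dimension and Lyapunov exponents

We use Frostman's lemma in the following form. If $Z$ is a nonempty Borel set, and $s=0$ or $0<s<\dim_HZ$, then $Z$ carries a probability measure $\nu$ with $\nu(B(z,\varrho))\le C\varrho^s$ for all balls. Conversely, this inequality implies that sets of positive measure have dimension at least $s$.

**Lemma 2.1.** *Let $B_0,B_1,\dots$ be matrices with $B_i^{\pm1}$ bounded, and put $B^{(n)}=B_{n-1}\cdots B_0$.*

1. *If $\frac1n\log\sigma_j(B^{(n)})\to\chi_j$ for all $j$, there is a basis $(e_j)$ with $\frac1n\log|B^{(n)}e_j|\to\chi_j$.*
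2. *If the $B_i$ are lower triangular and the numbers $\frac1n\log|B^{(n)}_{jj}|$ converge for all $j$, then the numbers $\frac1n\log\sigma_j(B^{(n)})$ converge to the same limits, arranged in increasing order.*

**Proof.** Part (1) is contained in [Ru, Proposition 1.3]. Part (2) is classical. Each entry of $B^{(n)}$ is a sum of polynomially many products, each with boundedly many off-diagonal factors. A product of $j$-th diagonal entries over a subinterval of $[0,n)$ of length $l$ has modulus $e^{c_jl+o(n)}$, where $c_j$ is the corresponding limit. Hence $\|B^{(n)}\|$ has growth rate $\max_jc_j$. Apply this to the exterior powers. ∎

### 2.2. Coding and secant matrices

The shift map is denoted by $T$. We write $x[i,j)=x_i\cdots x_{j-1}$ and $x|n=x[0,n)$. The cylinder of a word $w$ is $[w]$, and its length is $|w|$.

Let $\Lambda$ be a $C^{1+\alpha}$ surface repeller. A Markov partition of small diameter gives a finite strongly connected directed graph, its space $\Sigma$ of infinite paths, and a continuous bounded-to-one surjection $\pi:\Sigma\to\Lambda$ with $\pi T=f\pi$; see [Bar, PU]. *Letters* are edges, *words* are finite paths, and *loops* are closed paths. Any two vertices are joined by a word of bounded length.

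Let $C_0$ bound the multiplicity of $\pi$. By compactness, for each $N$ there is $r_N>0$ such that
$$\text{a set of diameter at most } r_N \text{ meets } \pi[w] \text{ for at most } C_0 \text{ words } w \text{ of length } N. \tag{2.1}$$

Rescaled exponential charts identify a neighbourhood of each element of the partition with a closed disc $D\subset\mathbb R^2$ of diameter one. We measure distances in these charts, and write $z(x)\in D$ for the position of $\pi x$. The inverse branches of $f$ become $C^{1+\alpha}$ maps $g_e:D\to D$ with $\|Dg_e\|\le\lambda_0<1$. For $w=e_1\cdots e_n$, put $g_w=g_{e_1}\circ\dots\circ g_{e_n}$.

For a pair $\zeta=(z,z')\in D^2$, write $g_w\zeta=(g_wz,g_wz')$ and define
$$A_e(\zeta)=\Big(\int_0^1Dg_e(tz+(1-t)z')\,dt\Big)^{-1},\qquad A_{vw}(\zeta)=A_w(\zeta)A_v(g_w\zeta).$$
We take the charts so small that each $Dg_e$ is nearly constant. The matrices $A_e(\zeta)$ are then well defined, bounded and $\alpha$-Hölder in $\zeta$, and their singular values exceed one. Moreover,
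$$A_w(\zeta)(g_wz-g_wz')=z-z'. \tag{2.2}$$
When $z=z'$, the matrix $A_w(\zeta)$ is the derivative of $f^{|w|}$ at $g_wz$.

### 2.3. Singular directions

For $A\in GL_2(\mathbb R)$, put $\kappa(A)=\sigma_2(A)/\sigma_1(A)$. If $\kappa(A)>1$, let $\xi^-(A)$ be the line least expanded by $A$, and let $\xi^+(A)=\xi^-(A^{-1})$. We write $\angle$ for the sine of the angle between two lines, which is a metric.

The singular value decomposition gives, for unit vectors $y,y'$,
$$|Ay|\ge\sigma_2(A)\angle(y,\xi^-(A)),\qquad \angle(Ay,\xi^+(A))\,\angle(y,\xi^-(A))\le\kappa(A)^{-1}, \tag{2.3}$$
and $\angle(Ay,Ay')\ge\angle(y,y')/\kappa(A)$. It also gives
$$\|BA\|\le\|A\|\|B\|\big(\angle(\xi^+(A),\xi^-(B))+\kappa(A)^{-1}+\kappa(B)^{-1}\big). \tag{2.4}$$
Applying the first inequality in (2.3) to $A$, $A^{-1}$ and $(BA)^{-1}$ gives, respectively,
$$\angle(\xi^-(BA),\xi^-(A)),\quad\angle(\xi^+(AB),\xi^+(A)),\quad\angle(\xi^+(BA),B\xi^+(A))\ \le\ \frac{\kappa(B)}{\kappa(A)}. \tag{2.5}$$
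Compare [BPS, Appendix A].

## 3. Proof of Theorem A: Small Irregular and Recurrent Sets

The repeller has three groups of coordinates. The first records the whole itinerary in a very thin Cantor set. The second measures the waiting time until the itinerary next breaks a rigid rule. The third copies the itinerary into a set of large dimension, but only while the second coordinate shows that the rule will hold for a long time. One violation therefore erases most of the information preceding it.

As in Misiurewicz's examples [Mi], finite smoothness allows us to sum perturbations at increasingly small scales. The notation of this section is independent of Sections 4 and 5.

### 3.1. Symbolic construction

Put $k=d-2$. Choose an integer $K\ge\max\{8,k+2\}$ with $(9k+4)/K<\varepsilon$, and let $\theta=e^{-K}$. Then choose an integer $M$ with
$$M^{1/K}>\theta^{-rK}, \tag{3.1}$$
and let $\lambda=M^{-K}$.

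Let $Q=\{0,\dots,M-1\}^k$, and let $\Sigma$ be the one-sided full shift on $\{0,1\}\times Q$. The second component of a letter is its *digit*. A letter whose first component is $1$ is a *marker*. A *block* of a sequence starts at a marker and ends just before the next marker.

By the weak law of large numbers and a diagonal argument, there are sets $\mathcal B_m\subset Q^m$ with $\#\mathcal B_m\ge M^{km}/2$ and the following property. For each word of length $l$ over $Q$, its frequency in the words of $\mathcal B_m$ tends uniformly to $M^{-kl}$ as $m\to\infty$.

A block of length $m$ is *good* if its digit word belongs to $\mathcal B_m$ and it is followed by a block of length $m+1$. Otherwise it is *bad*. This is decided by the $2m+2$ letters starting at its marker.

Let $G$ be the set of sequences with infinitely many blocks, only finitely many of which are bad. Let $\mu_0$ be the uniform Bernoulli measure on $(\{0\}\times Q)^{\mathbb N}$.

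**Lemma 3.1.** *Every $x\in G$ is generic for $\mu_0$ and is not recurrent.*

**Proof.** The block lengths eventually increase by one at each step. So markers have frequency zero, and the block containing time $n$ has length $O(\sqrt n)$. Genericity follows from the choice of $\mathcal B_m$. Each block length occurs finitely often, so an initial word containing two markers occurs only finitely many times. ∎

### 3.2. The repeller

Choose numbers $c_e\in[0,1/2]$, indexed by the letters, at mutual distance at least $5\lambda$. Put
$$U(x)=\sum_{i\ge0}c_{x_i}\lambda^i.$$
For words $w$ of length $n$, the sets $U([w])$ have diameter at most $\lambda^n$ and mutual distance at least $4\lambda^n$. Choose smooth functions $\beta_w:\mathbb R\to[0,1]$, equal to one on $U([w])$, with $\|\beta_w\|_{C^r}=O(\lambda^{-rn})$ and with disjoint supports for words of equal length. Fix also a smooth $\beta:\mathbb R\to[0,1]$ with $\beta(0)=1$ and support in $(-1,1)$.

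Put $D_m=\lceil m^2/K\rceil$. For positive integers $\Delta\le m_0$, define
$$p(u)=\sum_{m\ge1}\theta^{\Delta m}\sum_w\beta_w(u),\qquad q(u,v)=\sum_{m\ge m_0}M^{-D_m}\beta(\theta^{-Km^2}v)\sum_w\beta_w(u)\langle w\rangle .$$
In $p$, the inner sum runs over the words of length $2m+2$ that begin with a bad block of length $m$. In $q$, it runs over the words of length $m+1$ with markers exactly in the first and last places. For such a word with digits $b_0,\dots,b_m$, we put
$$\langle w\rangle=\sum_{j<m}b_jM^{-j-1}\in[0,1]^k.$$

The $m$-th terms of $p$ and $q$ have $C^r$ norms
$$O\big(\theta^{\Delta m}\lambda^{-r(2m+2)}\big)\quad\text{and}\quad O\big((M^{-1/K}\theta^{-rK})^{m^2}\lambda^{-r(m+1)}\big).$$
By (3.1), choosing first $\Delta$ and then $m_0$ large makes both series converge in $C^r$, with norms as small as we wish.

Let $\theta_e=\theta^2$ if $e$ is a marker, and $\theta_e=\theta$ otherwise. On the disjoint boxes $(c_e-\lambda,c_e+2\lambda)\times(-2,2)\times(-2,2)^k$, define
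$$f(u,v,y)=\Big(\frac{u-c_e}{\lambda},\ \frac{v-p(u)}{\theta_e},\ M\big(y-q(u,v)\big)\Big).$$
This is a small $C^r$ perturbation of a piecewise affine expanding map, so it is expanding. Solving the three recurrences in turn shows that the points whose forward orbit stays in the boxes are exactly the points $\Pi(x)=(U(x),V(x),Y(x))$, $x\in\Sigma$, where
$$V(x)=\sum_{i\ge0}\theta_{x_0}\cdots\theta_{x_{i-1}}\,p(U(T^ix)),\qquad Y(x)=\sum_{i\ge0}M^{-i}q\big(U(T^ix),V(T^ix)\big).$$
Since $U$ is injective, $\Lambda=\Pi(\Sigma)$ is a repeller and $\Pi$ conjugates $T$ to $f|_\Lambda$. Note that $p(U(x))=\theta^{\Delta m}$ if $x$ begins with a bad block of length $m$, and $p(U(x))=0$ otherwise.

The derivative of $f$ is lower triangular with diagonal $(\lambda^{-1},\theta_e^{-1},M,\dots,M)$. By Lemma 2.1(2), $\Pi(x)\in LR$ whenever the frequency of markers in $x$ exists. The determinant shows the converse. Hence $LI=I_\phi$, where $\phi$ is the indicator of the markers.

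On a full shift, a nonempty set $I_\phi$ has full entropy even after intersection with $Tran$ [HTW]. This proves the entropy assertion of Theorem A. Lemma 3.1 gives
$$I\cup LI\cup Rec\subset\Pi(\Sigma\setminus G). \tag{3.2}$$

### 3.3. Dimension estimates

**Lemma 3.2.** $\dim_H\Lambda\ge k/(1+2/K)$.

**Proof.** Let $x$ consist of consecutive blocks of lengths $m_0,m_0+1,\dots$. Choose the digit word of the block of length $m$ uniformly in $\mathcal B_m$, independently for different $m$. This block starts at a time $i_m\sim m^2/2$.

All blocks are good, so $V(T^ix)=0$ for all $i$. Therefore $Y(x)$ has a base $M$ expansion in which the digits of the block of length $m$ occupy the places
$$i_m+D_m+1,\ \dots,\ i_m+D_m+m,$$
and all other digits are zero. These intervals are disjoint because $D_m$ is nondecreasing.

The first $n_m=i_m+D_m$ digits determine all blocks of length less than $m$. Any given string of these digits thus has probability at most $2^mM^{-ki_m}$. A ball of radius $M^{-n_m}$ meets boundedly many $M$-adic cubes of that side, so it contains $Y(x)$ with probability $O(2^mM^{-ki_m})$. Finally, $n_{m+1}/n_m\to1$ and $n_m/i_m\to1+2/K$. Hence $\dim_HY(\Sigma)\ge k/(1+2/K)$, and $Y(\Sigma)$ is a projection of $\Lambda$. ∎

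Call a block of length $m$ starting at time $i$ *active* if
$$m\ge m_0\quad\text{and}\quad V(T^ix)<\theta^{Km^2}.$$
Only active blocks contribute to $Y(x)$. Let $X_n$ be the set of sequences for which the active blocks starting before time $n$ lie in $[0,n)$ and have total length at most $8n/K$.

**Lemma 3.3.** *Every $x\notin G$ belongs to $X_n$ for infinitely many $n$.*

**Proof.** This is clear if $x$ has finitely many blocks. Otherwise it has infinitely many bad blocks. Let $n$ be the position of the marker following one of them. Divide the blocks before $n$ into *runs*, each consisting of some good blocks followed by one bad block. Within a run, the lengths are consecutive integers.

Suppose a run ends with a bad block of length $l$ and contains an active block of length $m$ starting at $i$. The bad block starts at most $l^2/2$ steps after $i$. All terms of $V$ are nonnegative and $l\ge m\ge\Delta$, so
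$$\theta^{Km^2}>V(T^ix)\ge\theta^{l^2+\Delta l}\ge\theta^{2l^2}.$$
Thus $m<l\sqrt{2/K}\le l/2$. The active blocks of this run have total length at most $2l^2/K$. The run contains blocks of all integer lengths in $[l/2,l]$, so its length is at least $l^2/4$. Summing over the runs gives $x\in X_n$. ∎

**Lemma 3.4.** *The set $\Pi(X_n)$ is covered by $O(M^{(9k+4)n/K})$ sets of diameter $O(M^{-n})$.*

**Proof.** Put $n'=\lceil n\log M/K\rceil$, so that $\theta^{n'}\le M^{-n}$. Classify $x\in X_n$ by the following data:

- its first $\lceil n/K\rceil$ letters;
- for each $i<n+n'$, whether $x_i$ is a marker and, if so, whether a bad block starts there;
- the starting positions and the digits of its active blocks in $[0,n)$.

Since $\log M\ge K$ and $\log36<4$, the number of classes is at most
$$(2M^k)^{\lceil n/K\rceil}\,3^{n+n'}\,2^nM^{8kn/K}=O\big(M^{(9k+4)n/K}\big).$$

The first datum determines $U(x)$ up to $M^{-n}$.

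The second determines $\theta_{x_i}$ for $i<n+n'$. It also determines $p(U(T^ix))$ for these $i$, except possibly at the last marker before $n+n'$. There the value is at most $\theta^{n+n'-i}$. Hence $V(T^jx)$ is determined up to $O(M^{-n})$ for every $j<n$.

Given the third datum, each term of $Y(x)$ with $i<n$ is either zero or a known function of $V(T^ix)$. This function has Lipschitz constant $O(M^{-i})$, because $M^{-D_m}\theta^{-Km^2}\le1$. The terms with $i\ge n$ sum to $O(M^{-n})$. So $Y(x)$ is also determined up to $O(M^{-n})$. ∎

**Proof of Theorem A.** For every $n_0$, Lemma 3.3 gives $\Sigma\setminus G\subset\bigcup_{n\ge n_0}X_n$. Lemma 3.4 then yields
$$\dim_H\Pi(\Sigma\setminus G)\le(9k+4)/K<\varepsilon .$$
By Lemma 3.2, $\dim_H\Lambda\ge k-2k/K>d-2-\varepsilon$. Lemma 3.1 and (3.2) complete the proof. ∎

## 4. Lyapunov Regularity and Horseshoes

In Sections 4 and 5, $\Lambda$ is a $C^{1+\alpha}$ surface repeller, coded as in Section 2.2.

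### 4.1. Regular and dominated words

Let $E\ge1$. A word $w$ is *$(\chi,E)$-regular* if
$$\big|\log\sigma_j(A_v(\zeta))-\chi_j|v|\big|\le E$$
for $j=1,2$, every subword $v$ of $w$ and every $\zeta\in D^2$. Given $\gamma>0$, the word is *$E$-dominated* if $\kappa(A_v(\zeta))\ge e^{\gamma|v|-E}$ for all such $v$ and $\zeta$. Appending $k$ letters preserves either property, with $E$ replaced by $E+O(k)$.

**Lemma 4.1.** *If $\pi x\in LR$, then $x|n$ is $(\chi(\pi x),o(n))$-regular.*

**Proof.** Let $B_i$ be the derivative of $f$ at $z(T^ix)$, and take $e_1,e_2$ from Lemma 2.1(1). Let $P_i$ have columns $e^{-\chi_ji}B^{(i)}e_j$. Its norm and the modulus of its determinant are $e^{o(i)}$. Hence
$$\Gamma_n:=\max_{i\le n}\|P_i^{\pm1}\|=e^{o(n)},\qquad P_{i+1}^{-1}B_iP_i=\operatorname{diag}(e^{\chi_1},e^{\chi_2}).$$
Choose $\ell_n=o(n)$ with $\Gamma_n^2\lambda_0^{\alpha\ell_n}\to0$.

Let $v=x[m,k)$ with $k\le n$. The factor of $A_v(\zeta)$ at place $i$ differs from $B_i$ by $O(\lambda_0^{\alpha(k-i)})$. Discard the last $\ell_n$ factors, at a cost $e^{o(n)}$. In the frames $P_i$, the remaining factors equal the diagonal matrix above, up to errors whose norms sum to $o(1)$.

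If there are $l$ such factors, their product has norm at most $e^{\chi_2l+o(1)}$ and determinant $e^{(\chi_1+\chi_2)l+o(1)}$. This suffices when $\chi_1=\chi_2$. When $\chi_1<\chi_2$, the factors preserve the cone $|y_1|\le|y_2|$. On it, their product multiplies $|y_2|$ by at least $e^{\chi_2l-o(1)}$, which is the missing lower bound. Returning to the original frames costs $e^{o(n)}$. ∎

In the next two lemmas, constants depend only on the repeller and on $\gamma$.

**Lemma 4.2.** *There are $C,c_0>0$ with the following property. Let $w,w'$ be $E$-dominated and let $\ell\ge CE$.*

1. *If $w,w'$ have the same first $\ell$ letters, then $\angle(\xi^-(A_w(\zeta)),\xi^-(A_{w'}(\zeta')))\le e^{-c_0\ell}$ for all $\zeta,\zeta'\in D^2$.*
2. *If $w,w'$ have the same last $\ell$ letters, and $\zeta,\zeta'\in g_v(D)^2$ for a word $v$ of length $\ell$, then $\angle(\xi^+(A_w(\zeta)),\xi^+(A_{w'}(\zeta')))\le e^{-c_0\ell}$.*

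**Proof.** Let $k=\lfloor c\ell\rfloor$, where $0<c\le1/2$ is small. Remove letters one at a time, keeping the first $k$ in case (1) and the last $k$ in case (2). By (2.5), the line in question moves by at most
$$\sum_{j\ge k}O(e^{E-\gamma j})=O(e^{E-\gamma k}).$$

The two remaining matrices $A,A'$ belong to the same word, and their arguments are $O(\lambda_0^{\ell/2})$ apart. Thus $\|A-A'\|\le e^{O(k)}\lambda_0^{\alpha\ell/2}\le1/2$, if $c$ is small and $C$ is large. Since $\sigma_1(A)\ge1$, both $A'A^{-1}$ and $A^{-1}A'$ have $\kappa\le3$. Another use of (2.5) bounds the total angle by $O(e^{E-\gamma k})$. ∎

If $pq$ is a word, define its *junction angle* by
$$J(p,q)=\min_{\zeta\in D^2}\angle\big(\xi^+(A_p(g_q\zeta)),\ \xi^-(A_q(\zeta))\big).$$
Suppose that $p,q$ are $E$-dominated and have length at least $\ell\ge CE$. By Lemma 4.2, the angle under the minimum changes by at most $2e^{-c_0\ell}$ when $\zeta$ varies. The same bound holds if $p$ and $q$ are also replaced by $E$-dominated words with the same last and first $\ell$ letters, respectively.

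### 4.2. Three junctions

One cannot always join two words at a good angle. The next lemma says that three related attempts cannot all fail.

**Lemma 4.3.** *There is $C_1$ with the following property. Let $p,p',q,q'$ be $E$-dominated words of length at least $C_1E$. Suppose that $pq$ and $p'q$ are words and that $J(p,q)\ge e^{-E}$. Let $v$ be a word with $|v|\le E$. Then there is a word $c$ containing $v$, with $|c|\le C_1E$, such that $pcq'$ and $p'cq'$ are words and*
$$\max\{J(p',q),\ J(pc,q'),\ J(p'c,q')\}\ge e^{-C_1E}.$$

**Proof.** The implied constants below do not depend on $C_1$, which is chosen last. Take $\ell=O(E)$ such that Lemma 4.2 applies with error at most $e^{-E}/8$. Let $c$ begin with $q|\ell$, contain $v$, and end at the initial vertex of $q'$. We can arrange $|c|=O(E)$.

We may assume $J(p',q)<e^{-E}/2$. At a pair $\zeta_0$ attaining this minimum, the lines $\xi^+(A_p(g_q\zeta_0))$ and $\xi^+(A_{p'}(g_q\zeta_0))$ are at least $e^{-E}/2$ apart.

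Fix any $\zeta$. Both $g_q\zeta_0$ and $g_{cq'}\zeta$ belong to $g_{q|\ell}(D)^2$. By Lemma 4.2,
$$\angle\big(\xi^+(A_p(g_{cq'}\zeta)),\ \xi^+(A_{p'}(g_{cq'}\zeta))\big)\ge e^{-E}/4 .$$
The matrix $B=A_c(g_{q'}\zeta)$ has $\kappa(B)\le e^{O(E)}$, so the images of these two lines under $B$ are at least $e^{-O(E)}$ apart. By (2.5), the images lie within $e^{O(E)-\gamma C_1E}$ of
$$\xi^+(A_{pc}(g_{q'}\zeta))\quad\text{and}\quad\xi^+(A_{p'c}(g_{q'}\zeta)),$$
respectively. For large $C_1$, one of these last two lines is therefore at least $e^{-O(E)}$ from $\xi^-(A_{q'}(\zeta))$.

The words $pc$ and $p'c$ are $O(E)$-dominated. Lemma 4.2, applied with $\ell=\lfloor C_1E\rfloor$, extends the lower bound to every $\zeta$. ∎

### 4.3. Horseshoes from Frostman measures

Fix $\Phi$, $a$, $s\ge0$ and $\chi$ with $0<\chi_1\le\chi_2$. Put
$$\rho=\chi_1/\chi_2,\qquad\gamma=(\chi_2-\chi_1)/2.$$
Implied constants may depend on these data and on the repeller.

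**Definition 4.4.** An *$\varepsilon$-family* is a nonempty set $W$ of loops at one vertex, of a common length $N\ge1/\varepsilon$, with the following properties. Write $h=h(W)=\frac1N\log\#W$.

**(W1)** Every $w\in W$ is $(\chi,\varepsilon N)$-regular, and $\|S_N\Phi-Na\|\le\varepsilon N$ on $\pi[w]$.

If $\chi_1=\chi_2$, we also require $h\ge s\chi_1-\varepsilon$.

If $\chi_1<\chi_2$, the family comes with a set $V\subset D$ containing every $g_w(D)$, $w\in W$, and with a cone $H=\{y\neq0:\angle(y,L)\le\tau\}\cup\{0\}$, where $L$ is a line and $0<\tau<1$. We then require:

**(W2)** For $w\in W$, $\zeta\in V^2$ and $0\ne y\in H$, the vector $y'=A_w(\zeta)^{-1}y$ satisfies
$$\angle(y',L)\le\tau/2,\qquad|y'|\ge e^{-(\chi_1+\varepsilon)N}|y|.$$

**(W3)** Call $Y\subset D$ *thin* if $z,z'\in Y$ and $z-z'\in H$ imply $|z-z'|\le e^{-\chi_1N}$. Every thin set $Y$ satisfies
$$\#\{w\in W:g_w(D)\cap Y\ne\emptyset\}\le\exp\Big(N\Big(\frac{h-s\chi_1}{1-\rho}+\varepsilon\Big)\Big).$$

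**Proposition 4.5.** *Suppose that for every $\delta>0$ the set $R_\delta(\chi,a)$ carries a probability measure giving mass at most $C_\delta\varrho^s$ to every ball of radius $\varrho$. Then there is an $\varepsilon$-family for every $\varepsilon>0$.*

**Proof.** Fix a small $\eta>0$. Implied constants do not depend on $\eta$. Let $b$ be one plus the logarithm of the number of letters, and put
$$\beta=\eta^{2+b/\eta},\qquad\delta=\beta^2\eta^2.$$
Take the measure provided for this $\delta$ and lift it to a probability measure $\nu$ on $\Sigma$.

*Step 1: choice of times.* Put $h_n(x)=-\frac1n\log\nu[x|n]$. By the Borel–Cantelli lemma, almost every $x$ satisfies $0\le h_n(x)\le b$ for all large $n$. Call $n$ a *peak* of $x$ if
$$h_k(x)\le h_n(x)+\eta\quad\text{for all } k\in[\eta n,n].$$
If $n$ is not a peak, we can move to a time in $[\eta n,n]$ where the value is larger by more than $\eta$. This can happen at most $b/\eta$ times in succession. So, for almost every $x$, the interval $[\beta t,t]$ contains a peak for all large $t$.

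Take a large integer $t$. On a set of measure at least $1/2$, the following hold:

- there are peaks $n_2\in[\beta t,t]$ and $n_1\in[\beta\eta n_2,\eta n_2]$;
- the word $x|t$ is $(\chi,\delta t)$-regular, by Lemma 4.1;
- $\|S_n\Phi(\pi x)-na\|\le\delta t$ for all $n\le t$.

Our choice of $\delta$ gives $\delta t\le\eta n_1$.

*Step 2: closing.* For each such $x$ we find a loop
$$w(x)=x[m,n)\,c(x),\qquad n\text{ a peak of }x,\quad m\le\eta n,\quad |c(x)|=O(\eta n). \tag{4.1}$$
If $\chi_1=\chi_2$, close $x|n_2$ by a word of bounded length.

If $\chi_1<\chi_2$, we also arrange that
$$J(w(x),w(x))\ge e^{-O(\eta n)}. \tag{4.2}$$
Put $E=4\delta t$, $p=q'=x|n_1$ and $q=x[n_1,n_2)$. Close $q$ by a word $c'$ of bounded length, and put $p'=pqc'$. These four words are $E$-dominated and have length at least $n_1\ge E/(4\eta)$. The regularity of $pq$ and (2.4) give
$$J(p,q)\ge e^{-3\delta t}-2e^{2\delta t-2\gamma n_1}\ge e^{-E}.$$

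Apply Lemma 4.3, with $v$ empty. According to which of its three junctions is good, take
$$w(x)=qc',\qquad w(x)=pc,\qquad\text{or}\qquad w(x)=p'c.$$
Each is an $O(E)$-dominated loop of the form (4.1). The junction of $w(x)$ with itself agrees with the good junction for $n_1$ letters on each side. Hence
$$J(w(x),w(x))\ge e^{-C_1E}-2e^{-c_0n_1},$$
which gives (4.2) when $\eta$ is small.

In all cases $w(x)$ is $(\chi,O(\eta n))$-regular. By uniform continuity of $\Phi\circ\pi$, it satisfies (W1) with $O(\eta)$ in place of $\varepsilon$.

*Step 3: a common type.* Restrict to a set on which $m$, $n$, $N=|w(x)|$ and $\lfloor h_n(x)/\eta\rfloor$ are constant. There are only polynomially many choices in $t$, while $n\ge\beta^2\eta t$. Note that $N=(1+O(\eta))n$.

If $\chi_1<\chi_2$, choose $\tau=e^{-O(\eta N)}$ such that $J(w(x),w(x))\ge4\tau$. Then choose $\ell=O(\eta N)$ such that Lemma 4.2 applies to these loops and their subwords with error at most $\tau/10$. If $\chi_1=\chi_2$, take $\ell=0$.

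Restrict further so that $x|m$, $c(x)$ and the first and last $\ell$ letters of $w(x)$ are constant. We obtain a set $Z$ with $\nu(Z)\ge e^{-O(\eta N)}$. Let $W=\{w(x):x\in Z\}$, and choose $h_0$ with $h_0-\eta\le h_n(x)\le h_0$ on $Z$.

On $Z$, the loop $w(x)$ determines $x|n$. Therefore
$$h=h(W)\ge h_0-O(\eta). \tag{4.3}$$
Since $n$ is a peak,
$$\nu[x|k]\ge e^{-h_0k-O(\eta N)}\qquad(x\in Z,\ k\le n). \tag{4.4}$$
For $k<\eta n$, this follows by monotonicity from the case $k=\lceil\eta n\rceil$.

*Step 4: counting in a ball.* Call the sets $g_{w|k}(D)$, $w\in W$, the *$k$-pieces*. They are counted by the distinct prefixes $w|k$. We claim that, for $0\le k\le N$,
$$\text{a set of diameter at most } e^{-\chi_1k+O(\eta N)} \text{ meets at most } e^{(h_0-s\chi_1)k+O(\eta N)}\ k\text{-pieces}. \tag{4.5}$$
The suffix $c(x)$ is constant and has length $O(\eta N)$, so we may assume $k\le n-m$.

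By (2.2), each $k$-piece has diameter at most $e^{-\chi_1k+O(\eta N)}$. The same bound holds for the union of the pieces meeting the given set, and for the image of this union under the common contraction $g_{x|m}$. This image has $\pi_*\nu$-measure at most $e^{-s\chi_1k+O(\eta N)}$. Distinct pieces correspond to disjoint cylinders $[x|(m+k)]$, $x\in Z$, that project into the image. Now (4.4) proves (4.5).

Taking $k=N$ and a single point of an $N$-piece gives $h_0\ge s\chi_1-O(\eta)$. Together with (4.3), this finishes the case $\chi_1=\chi_2$.

*Step 5: the cone.* Assume $\chi_1<\chi_2$. Fix $w_*\in W$ and $\zeta_*\in D^2$. Put
$$V=g_{w_*|\ell}(D),\qquad L=\xi^-(A_{w_*}(\zeta_*)),$$
and let $H$ be the cone of width $\tau$ about $L$. For $w\in W$, Lemma 4.2 gives
$$\angle(\xi^-(A_{w|k}(\zeta)),L)\le\tau/10\quad(k\ge\ell,\ \zeta\in D^2),\qquad\angle(\xi^+(A_w(\zeta)),L)\ge3\tau\quad(\zeta\in V^2).$$

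Apply (2.3) to $A_w(\zeta)^{-1}$, with $\zeta\in V^2$. For $0\ne y\in H$, the vector $y'=A_w(\zeta)^{-1}y$ satisfies
$$|y'|\ge\frac{\tau|y|}{\sigma_1(A_w(\zeta))},\qquad\angle(y',L)\le\frac\tau{10}+\frac1{\tau\kappa(A_w(\zeta))}\le\frac\tau2 .$$
This is (W2), with $O(\eta)$ in place of $\varepsilon$.

If $z,z'$ lie in one $k$-piece and $z-z'\notin H$, then (2.2) and (2.3) give
$$|z-z'|\le e^{-\chi_2k+O(\eta N)}. \tag{4.6}$$
For $k<\ell$, this estimate is trivial.

*Step 6: counting along a thin set.* Let $Y$ be thin. Put $k_j=\lfloor\rho^jN\rfloor$, and let $j_0=O(\log(1/\eta))$ be the first index with $\rho^{j_0}\le\eta$. There are at most $e^{O(\eta N)}$ pieces of level $k_{j_0}$.

By (4.6) and thinness, the intersection of $Y$ with a $k_{j+1}$-piece has diameter at most $e^{-\chi_1k_j+O(\eta N)}$. Apply (4.5) successively for $j=j_0-1,\dots,0$. The logarithm of the number of $N$-pieces meeting $Y$ is at most
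$$(h_0-s\chi_1)\sum_{j<j_0}k_j+O(j_0\eta N)\le N\,\frac{h-s\chi_1}{1-\rho}+O\big(N\eta\log(1/\eta)\big),$$
where we used (4.3). Choosing $\eta$ small and then $t$ large gives (W1)–(W3). ∎

## 5. Proof of Theorems B and C: Level Sets and Irregular Sets

We keep the data fixed in Section 4.3. A *family* is an $\varepsilon$-family for some small $\varepsilon$, with $\varepsilon\le\gamma/4$ when $\gamma>0$.

### 5.1. Links between horseshoes

Let $W,W'$ be families, with sets and cones $(V,H)$ and $(V',H')$. A *link* from $W$ to $W'$ is a word $c$ that begins with a word of $W$, ends at the vertex of $W'$, and satisfies
$$A_c(\zeta)^{-1}H'\subset H\qquad\text{for all }\zeta\in(V')^2.$$
When $\chi_1=\chi_2$, any word from the vertex of $W$ to that of $W'$ is a link.

**Lemma 5.1.** *Let $W_1,W_2,W_3$ be families, not necessarily distinct. There is a constant $C$ with the following property. For every nonempty word $v$, there are $i<j$ and a link from $W_i$ to $W_j$ that contains $v$ and has length at most $C|v|$.*

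**Proof.** Only the case $\chi_1<\chi_2$ needs an argument. Fix $w_i\in W_i$. Let $P$ be a power of $w_i$, of length $n$, and let $A=A_P(\zeta)$ with $\zeta\in V_i^2$.

By (W2), $|A^{-1}y|\ge e^{-(\chi_1+\varepsilon)n}|y|$ on $H_i$. The determinant bound from (W1) then gives $\sigma_2(A)\ge e^{(\chi_2-3\varepsilon)n}$. Using (2.3), we obtain
$$\kappa(A)\ge e^{\gamma n},\qquad\xi^+(A)\not\subset H_i,\qquad\angle(A^{-1}y,\xi^-(A))\le e^{-\gamma n}\quad(0\ne y\in H_i). \tag{5.1}$$
After removal of boundedly many letters, a long subword of $P$ is a power of $w_i$ followed by a further copy of $w_i$. Hence all powers of $w_i$ are $E_0$-dominated, for a fixed $E_0$.

By (W2), (5.1) and Lemma 4.2(1), every sufficiently long power satisfies
$$\angle(\xi^-(A_P(\zeta)),L_i)\le2\tau_i/3\quad(\zeta\in D^2),\qquad J(P,P)\ge\tau_i/3. \tag{5.2}$$

Let $c'$ be a word from the vertex of $W_1$ to that of $W_2$ that contains $v$ and has length $|v|+O(1)$. Put $E=C'|v|$, with $C'$ large. Let $P_i$ be a power of $w_i$ of length between $C''E$ and $2C''E$, where $C''$ is chosen last.

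Apply Lemma 4.3 with $p=q=P_2$, $p'=P_1c'$ and $q'=P_3$. It gives $i<j$ and a word $\tilde c$ containing $v$, of length $O(E)$, with
$$J(P_i\tilde c,P_j)\ge e^{-C_1E}.$$

We claim that $P_i\tilde cP_j$ is a link. Let $\zeta\in V_j^2$ and $0\ne y\in H_j$, and put $y'=A_{P_j}(\zeta)^{-1}y$ and $B=A_{P_i\tilde c}(g_{P_j}\zeta)$. By (5.1), $\angle(y',\xi^+(B))\ge e^{-C_1E}/2$. By (2.3) and (2.5),
$$\angle\big(B^{-1}y',\ \xi^-(A_{P_i}(g_{\tilde cP_j}\zeta))\big)\le e^{O(E)-\gamma C''E}.$$
For large $C''$ this is less than $\tau_i/3$. Then (5.2) gives $B^{-1}y'\in H_i$. ∎

In particular, every word $v$ is contained in a link from a given family $W$ to itself, of length at most $C_W|v|$.

### 5.2. Dimension of concatenations

A *chain* is a sequence $\mathcal W_1,\mathcal W_2,\dots$ in which each term is a family or consists of a single link, and each term starts at the family where the preceding term ends. Here a family $W$ starts and ends at $W$.

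Let $N_i$ be the length of the words in $\mathcal W_i$, and put $n_i=N_1+\dots+N_i$. Let $X\subset\Sigma$ be the set of concatenations $w_1w_2\cdots$ with $w_i\in\mathcal W_i$. Let $\mathfrak m$ be the measure on $X$ that chooses the $w_i$ uniformly and independently.

**Lemma 5.2.** *Suppose that, for some $h$ and some small $\varepsilon>0$, the following hold for all large $i$:*

- *$N_i\le\varepsilon n_i$, and the links among the first $i$ terms have total length at most $\varepsilon n_i$;*
- *if $\mathcal W_i$ is a family, then it is an $\varepsilon$-family, $|h(\mathcal W_i)-h|\le\varepsilon$, and $r_{N_i}\ge e^{-\varepsilon n_i}$.*

*Then, at each point of $\pi X$, all limit points of $\frac1n\log\sigma_j(Df^n)$ and of $\frac1nS_n\Phi$ lie within $O(\varepsilon)$ of $\chi_j$ and $a$, respectively. Moreover, for all $z$ and all small $\varrho$,*
$$\pi_*\mathfrak m(B(z,\varrho))\le\varrho^{s-O(\varepsilon)}.$$

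**Proof.** Let $w=w_1\cdots w_i$, with $i$ large, and let $A=A_w(\zeta)$. By (W1) and the bound on the links,
$$e^{(\chi_1-O(\varepsilon))n_i}\le\sigma_1(A)\le\sigma_2(A)\le e^{(\chi_2+O(\varepsilon))n_i},\qquad|\det A|=e^{(\chi_1+\chi_2+O(\varepsilon))n_i}. \tag{5.3}$$

Suppose $\chi_1<\chi_2$. Let $(V,H)$ belong to the family at which $\mathcal W_{i+1}$ starts, and let $\zeta\in V^2$. At every earlier junction, the image of $\zeta$ lies in the square of the corresponding set $V$, and the pullback of $H$ lies in the corresponding cone. So (W2) gives
$$|y|\le e^{(\chi_1+O(\varepsilon))n_i}|A^{-1}y|\qquad(y\in H). \tag{5.4}$$
Together, (5.3) and (5.4) give the assertion about exponents. When $\chi_1=\chi_2$, (5.3) alone suffices. The assertion about $\Phi$ follows from (W1). Times between consecutive $n_i$ add only $O(\varepsilon)$ to these estimates.

Now let $B$ be a ball of radius $e^{-t}$, with $t$ large. For $w=w_1\cdots w_i$, put
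$$Y_w=\{z(T^{n_i}x):x\in X\cap[w],\ z(x)\in B\}.$$
Call $w$ *alive* if $Y_w\ne\emptyset$. If $ww_{i+1}$ is alive, then $Y_w$ meets $z([w_{i+1}])\subset g_{w_{i+1}}(D)$. Assume that $\mathcal W_{i+1}$ is a family, and let $C$ be a large constant.

If $n_i\le(1/\chi_2-C\varepsilon)t$, then (2.2) and (5.3) give $\operatorname{diam}Y_w\le e^{-\varepsilon n_{i+1}}\le r_{N_{i+1}}$. By (2.1), at most $C_0$ extensions of $w$ are alive. Since $N_{i+1}\ge1/\varepsilon$, their proportion is at most
$$\exp\big(N_{i+1}(-h+O(\varepsilon))\big).$$

If $\chi_1<\chi_2$ and $n_i\le(1/\chi_1-C\varepsilon)t$, then (2.2), (5.4) and $N_{i+1}\le2\varepsilon n_i$ show that $Y_w$ is thin. By (W3), the proportion of alive extensions is at most
$$\exp\Big(N_{i+1}\Big(-h+\frac{h-s\chi_1}{1-\rho}+O(\varepsilon)\Big)\Big).$$

Use the first bound as long as it applies, and then the second. The links and the finitely many initial terms occupy a time $O(\varepsilon t)$. When $\chi_1<\chi_2$, we obtain
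$$\log\pi_*\mathfrak m(B)\le-\frac{ht}{\chi_1}+\Big(\frac t{\chi_1}-\frac t{\chi_2}\Big)\frac{h-s\chi_1}{1-\rho}+O(\varepsilon t)=-st+O(\varepsilon t).$$
When $\chi_1=\chi_2$, the first bound and $h\ge s\chi_1-2\varepsilon$ give the same conclusion. ∎

### 5.3. Proof of Theorem B: Level sets

If some $R_\delta(\chi,a)$ is empty, all four quantities are $-\infty$. Otherwise, put $s_*=\lim_{\delta\to0}\dim_HR_\delta(\chi,a)$. The other three quantities are at most $s_*$; for the last one, this follows from the theorems of Birkhoff and Oseledets.

Fix $s$ with $0\le s<s_*$, or $s=0$ if $s_*=0$. Frostman's lemma and Proposition 4.5 give $\varepsilon$-families for all $\varepsilon>0$.

*Ergodic measures.* Let $W$ be an $\varepsilon$-family of length $N$. Apply Lemma 5.2 to the constant chain $W,W,\dots$. The measure
$$\mu=\frac1N\sum_{j<N}f^j_*\pi_*\mathfrak m$$
is ergodic and satisfies $\mu\ge\pi_*\mathfrak m/N$. Hence $\dim_H\mu\ge s-O(\varepsilon)$, and $\chi(\mu)$ and $\int\Phi\,d\mu$ lie within $O(\varepsilon)$ of $\chi$ and $a$. Letting $\varepsilon\to0$ shows that the last quantity in Theorem B is at least $s$.

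*Transitive points.* Choose $\varepsilon_k$-families $W_k$ with $\varepsilon_k\to0$ and $h(W_k)\to h$ for some $h$. Colour each pair $i<j$ according to whether there is a link from $W_i$ to $W_j$. By Lemma 5.1, every triple contains a linked pair. Ramsey's theorem gives a subsequence in which each $W_k$ is linked to $W_{k+1}$.

Let $v_1,v_2,\dots$ list every nonempty word infinitely often. Form a chain whose $k$-th stage consists of many copies of $W_k$, then a link from $W_k$ to itself containing $v_k$, and then a link from $W_k$ to $W_{k+1}$. Choose the number of copies so that their total length is at least $k$ times each of the following numbers: $N(W_{k+1})$, $|\log r_{N(W_{k+1})}|$, and the total length of the links in the first $k$ stages. Here $N(W)$ denotes the word length of $W$.

Lemma 5.2 then applies for every small $\varepsilon$. Thus $\pi X\subset R(\chi,a)$ and $\dim_H\pi X\ge s$. Every word occurs infinitely often in every $x\in X$, so $\pi X\subset Tran$. Letting $s\to s_*$ completes the proof. ∎

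### 5.4. Proof of Theorem C: Irregular sets

Take $\Phi=0$ and $a=0$. The vectors $\chi(x)$ lie in a compact set. By finite stability of Hausdorff dimension, there is therefore $\chi$ such that
$$\dim_HR_\delta(\chi,0)=\dim_HLR\qquad\text{for every }\delta>0.$$
Theorem B gives $\dim_HLR\le\dim_D\Lambda$. The reverse inequality holds because $LR$ has full measure for every ergodic measure.

Fix $s$ with $0\le s<\dim_HLR$, or $s=0$ if this dimension is zero. Let $W$ be an $\varepsilon$-family for these data. Choose words $v_k$, with lengths increasing as rapidly as we wish, so that:

- for every periodic $y\in\Sigma$, infinitely many $v_k$ are prefixes of $y$;
- if $LI\ne\emptyset$, then for one fixed $y$ with $\pi y\in LI$, two subsequences of $(v_k)$ consist of prefixes $y|n$ along which $\big(\frac1n\log\sigma_j(D_{\pi y}f^n)\big)_{j=1,2}$ has two different limits.

By Lemma 5.1, $v_k$ lies in a link $c_k$ from $W$ to itself, with $|c_k|\le C_W|v_k|$. Insert $c_k$ into the constant chain at the first junction after time $2|c_k|/\varepsilon$. If the lengths grow fast enough, the insertions are disjoint and $\sum_{j\le k}|c_j|\le2|c_k|$. Lemma 5.2 then gives
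$$\dim_H\pi X\ge s-O(\varepsilon).$$

Every $x\in X$ contains $v_k$ at positions $[m_k,m_k+|v_k|)$, where $m_k/|v_k|$ is bounded. Every word is a prefix of a periodic sequence, so $\pi x\in Tran$.

Suppose that $\frac1nS_n\phi(\pi x)$ converges. The averages over the intervals $[m_k,m_k+|v_k|)$ then converge to the same limit. By uniform continuity, $\phi\circ\pi$ has this average on every periodic orbit. Periodic measures are dense among the invariant measures on $\Sigma$ [Si], so all invariant measures give $\phi\circ\pi$ the same integral. Hence $I_\phi=\emptyset$. This proves $\pi x\in CI$.

Suppose that $LI\ne\emptyset$ and $\pi x\in LR$. By Lemma 4.1, $v_k$ is $(\chi(\pi x),o(|v_k|))$-regular. This contradicts the choice of the two subsequences. Hence $\pi x\in LI$.

Letting $\varepsilon\to0$ and $s\to\dim_HLR$ proves both inequalities in Theorem C. Finally,
$$\dim_H\Lambda=\max\{\dim_HLR,\dim_HLI\}.$$
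If $LI\ne\emptyset$, we have shown $\dim_HLI\ge\dim_HLR$, which gives (1) and (2). If $LI=\emptyset$, then $CI\subset I$ has full dimension, which gives (2). ∎

## 6. Comments and Further Questions

### 6.1. Invertible systems

With the notation of Section 3, the map $(z,t)\mapsto(f(z),\lambda t+c_e)$, $t\in(-1,2)$, is a $C^r$ embedding of an open subset of $\mathbb R^{d+1}$. It has the hyperbolic horseshoe $\Lambda\times U(\Sigma)$. The second factor has box dimension at most $(k+1)/K<\varepsilon$. So the forward irregular points of this horseshoe have dimension less than $2\varepsilon$, while the horseshoe has dimension greater than $d-2-\varepsilon$. Thus the version of [BS] for surface horseshoes does not extend to dimension four or more.

### 6.2. Smoothness

Condition (3.1) makes the ratio between the expansion rates grow with $r$. The construction therefore gives no $C^\infty$ example.

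**Question 6.1.** Does $I\cup LI$ have full dimension for every $C^\infty$ repeller, or at least for every self-affine repeller, when $d\ge3$?

### 6.3. Birkhoff averages alone

Corollary 1 does not cover surface repellers that have no continuous invariant line field and satisfy $\dim_D\Lambda<\dim_H\Lambda$. In higher dimension, Theorem A leaves room for a lower bound by $\dim_D\Lambda$.

**Question 6.2.** Does $I$ itself have full dimension on every $C^{1+\alpha}$ surface repeller?

**Question 6.3.** Does $\dim_H(CI\cap Tran)\ge\dim_D\Lambda$ hold for $C^{1+\alpha}$ repellers in every dimension?
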